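\documentclass[prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\begin{document}
\title{Bound Systems of Monopoles and Half-monopoles in the Weinberg-Salam Model:\\ An Exact Existence Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the static Weinberg-Salam equations have an axially symmetric non-Abelian solution with one magnetic point singularity and finite renormalized energy. Such a field has winding numbers $m_+\ne m_-$ on the two halves of the axis and magnetic charge $2\pi k/e$, where $k=m_+-m_-$. For every Weinberg angle $0<\theta_W<90^\circ$ and every positive Higgs self-coupling, we prove that a non-Abelian solution exists if and only if $m_+m_-<0$. In that case there is an infinite tower of bound states, one for each value of an integer degree, with linearly growing energy. Otherwise the only solution is the Dirac monopole. Thus every charge with $|k|\ge2$ carries infinitely many solutions, including the half-integer multiples $3/2,5/2,\dots$ of the Cho-Maison charge, while a single half-monopole has no such bound state. We also show that the boundary conditions of the numerical one plus half-monopole configuration force its energy to diverge.
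\end{abstract}

\maketitle

\section{Introduction}
Dirac showed in 1931 that a point magnetic charge must be a multiple $2\pi k/e$ of a basic unit \cite{Dirac}. In 1974, 't Hooft and Polyakov found a smooth monopole in a theory with a Higgs triplet \cite{tHP}. The Weinberg-Salam model has a Higgs doublet instead. Its smooth magnetic objects, such as Nambu's dumbbell \cite{Nambu}, the sphaleron \cite{KM} and sphaleron chains \cite{KKL}, have no net charge. In 1997, Cho and Maison obtained a spherically symmetric solution with $|k|=2$ by allowing a point singularity in the hypercharge field \cite{CM}. Yang proved its existence \cite{Yang}.

The charge $|k|=1$ is half of the Cho-Maison charge. Teh, Ng and Wong reported a numerical half-monopole whose hypercharge source is spread along the negative $z$-axis \cite{TNW1}. Zhu, Wong and Tie then reported a bound state of this object with a monopole, of winding number $n=1$ and total charge $2\pi/e$ \cite{ZWT}. Both papers give finite energies. Pak, Zhang and Zou had earlier argued, from an asymptotic analysis, that finite energy excludes a net charge \cite{PZZ}.

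More recently, Gervalle and Volkov showed that the embedded Dirac monopoles with $|k|\ge2$ are unstable \cite{GV1}. They also constructed axially symmetric non-Abelian monopoles numerically for a range of even $k$ \cite{GV2}. For odd $k$, the non-Abelian fields in their ansatz have a string singularity. Chains with a hypercharge singularity at each pole were computed in Ref.~\cite{TNW2}. We know of no published existence proof for non-Abelian electroweak monopoles beyond spherical symmetry, and of no uniqueness theorem for the half-monopole.

In this paper we settle the existence of axially symmetric bound systems around a single point charge, for all winding numbers and all positive couplings. Proposition~\ref{line} shows that the line charge of Refs.~\cite{TNW1,ZWT} has infinite energy, contrary to what is reported there. Theorem~\ref{rigid} shows that if it is replaced by a point charge of finite renormalized energy, only the Dirac monopole remains. The same holds whenever the windings on the two half-axes do not have opposite signs. Theorem~\ref{tower} constructs infinitely many bound states in every other case.

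Both theorems come from factoring the Dirac potential out of the azimuthal gauge field. This is a form of Jacobi's ground-state substitution. We combine it with identities of Derrick-Pohozaev type \cite{DP} and with Lions' concentration-compactness method \cite{Lions}. The idea of recovering compactness from a long-range attraction is due to Taubes \cite{Taubes}. The attraction here is that between the monopole and a magnetic dipole, such as the one found for the sphaleron in Ref.~\cite{KM}.

\section{The Standard Weinberg-Salam Model}
Fix $g,g',\lambda,\zeta>0$, with $\tan\theta_W=g'/g$ and $e^{-2}=g^{-2}+g'^{-2}$. All fields are static and have no time components. We combine the gauge potentials into a U(2) connection,
\[
\cA=\tfrac12(g'B+gA^a\sigma^a),\qquad \cD=d-i\cA,\qquad \cF=d\cA-i\cA\wedge\cA,
\]
and write $\bH$ for the magnetic field dual to $\cF$. A Hermitian matrix $\frac12(x_0+x_a\sigma^a)$ is given the invariant squared norm $x_0^2/g'^2+x_ax_a/g^2$. A rank-one projector then has norm $1/e$. With the Higgs doublet $\Phi$, the energy density is
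\begin{equation}
\cE=\tfrac12|\bH|^2+|\cD\Phi|^2+V,\qquad V=\tfrac\lambda2(|\Phi|^2-\zeta^2)^2 .
\end{equation}
The equations of motion and the Bianchi identity are
\begin{equation}
\cD\cdot\cD\Phi=\lambda(|\Phi|^2-\zeta^2)\Phi,\qquad \cD\times\bH=\mathbf J,\qquad \cD\cdot\bH=0, \label{eom}
\end{equation}
where the Higgs current obeys $|\mathbf J|\le C|\Phi||\cD\Phi|$. The letters $c,C$ denote positive constants. They depend on the couplings and winding numbers and, when one solution is being studied, on that solution.

We use two standard facts about three-dimensional gauge fields \cite{Uhl,JT}.
\begin{itemize}
\item[(R1)] If $t\int|\bH|^2$ over a ball of radius $t$ is below a fixed constant, there is a Coulomb gauge on the ball with $\|\cA\|_{H^1}\le C(t)\|\bH\|_{L^2}$.
\item[(R2)] An $H^1$ weak solution in Coulomb gauge is smooth. On a smaller concentric ball, $\Phi$, $\bH$ and their covariant derivatives are bounded in terms of the energy on the larger ball.
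\end{itemize}
In particular, a solution with finite energy outside some ball satisfies
\begin{equation}
|\bH|+|\cD\Phi|+\big||\Phi|-\zeta\big|\to0\quad\text{uniformly as } r\to\infty. \label{decay}
\end{equation}

\section{The Axially Symmetric Magnetic Ansatz}
We use cylindrical coordinates $(\rho,\varphi,z)$, spherical coordinates $(r,\theta,\varphi)$, and the half-plane $\Pi=\{(\rho,z):\rho>0\}$. A field is axially symmetric if it is invariant under a lift of the rotations about the $z$-axis to the gauge bundle. Off the axis it can then be written as
\begin{equation}
\cA=a+M\,d\varphi,\qquad M=\tfrac12(b+w_a\sigma^a), \label{ansatz}
\end{equation}
where $a$ is a U(2) connection on $\Pi$, and $M$ and $\Phi$ do not depend on $\varphi$. Let $D$ and $F$ be the covariant derivative and curvature of $a$. Then
\begin{equation}
\cE=\tfrac12|F|^2+|D\Phi|^2+V+q[M],\qquad q[M]=\frac{\frac12|DM|^2+|M\Phi|^2}{\rho^2}. \label{dens}
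\end{equation}

Suppose that the field is smooth on $\mathbb R^3\setminus\{0\}$ in suitable local gauges. Since $\cD M=-\iota_{\partial_\varphi}\cF$, the matrix $M$ is also smooth in those gauges. Its eigenvalues on each half-axis are the integer weights of the rotation, and $M\Phi=0$ there. For a solution obeying (\ref{decay}), one eigenvalue on each half-axis is therefore zero. A \emph{configuration of type $(m_+,m_-)$} will mean a field (\ref{ansatz}), smooth on $\mathbb R^3\setminus\{0\}$, for which $M$ has eigenvalues $0$ and $m_\pm$ on the half-axis $\pm z>0$. Put
\begin{align*}
k&=m_+-m_-,& u&=\tfrac12(m_++m_-)+\tfrac k2\cos\theta,\\
l&=|m_+|-|m_-|,& v&=\tfrac12(|m_+|+|m_-|)+\tfrac l2\cos\theta .
\end{align*}
Up to a sign convention, the magnetic charge is $2\pi k/e$. The embedded Dirac monopole is
\begin{equation}
a=0,\qquad \Phi=(\zeta,0)^T,\qquad M=uP,\qquad P=\mathrm{diag}(0,1). \label{dirac}
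\end{equation}
The Cho-Maison monopole has type $(1,-1)$, and the solutions of Ref.~\cite{GV2} have type $(n,-n)$. A configuration of type $(m,m)$, $m\neq0$, that is also smooth at the origin will be called \emph{neutral of weight $m$}. The sphaleron is an example.

We define the renormalized energy by
\begin{equation}
E=\int_0^\infty\left[\oint_{|x|=r}\cE\,dS-\frac{\pi}{2r^2}\left(\frac{k^2}{g'^2}+\frac{l^2}{g^2}\right)\right]dr . \label{E}
\end{equation}
For $l=0$ this removes only the energy of the point hypercharge, as is usual for the Cho-Maison monopole. For a neutral configuration it is the ordinary energy.

\begin{lemma}\label{factor}
Let $f=f_0+f_1\cos\theta$, let $N$ be a Hermitian matrix field, and let $N_0$ be a constant. Then
\[
\frac{|D(fN)|^2}{\rho^2}=\frac{f^2|DN|^2}{\rho^2}+\frac{f_1^2N_0^2}{r^4}-\frac{f_1}{r^4\sin\theta}\,\partial_\theta\!\left[f\,(|N|^2-N_0^2)\right].
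\]
\end{lemma}
\begin{proof}
Use $|D(fN)|^2=f^2|DN|^2+\nabla f\cdot\nabla(f|N|^2)$ and $\partial_\theta f=-f_1\sin\theta$.
\end{proof}

The last term integrates to zero over a sphere if the bracket vanishes at both poles. This gives two expressions for $E$.

First let $m_+>m_-\ge0$. Then $u\ge\frac k4\sin^2\theta$, and we set $N=M/u$. This field is locally bounded away from the origin. Indeed, $|DM|\le\rho|\bH|$, so $M=O(\rho^2)$ near the negative axis when $m_-=0$. Lemma~\ref{factor} with $N_0=1/e$ gives
\begin{equation}
E=\int\tilde\cE\,d^3x,\qquad \tilde\cE=\tfrac12|F|^2+|D\Phi|^2+V+u^2q[N]. \label{E1}
\end{equation}
Since $uDN=DM-N\nabla u=O(\rho)$, the density $\tilde\cE$ is also locally bounded away from the origin.

Next let $m_+m_-<0$, or let the configuration be neutral. Then $v\ge1$, and we set $b=u+\beta$ and $w=v\omega$. On the axis $\beta=0$ and $|\omega|=1$. The cross term $\nabla u\cdot\nabla\beta/\rho^2$ integrates to zero on each sphere, and Lemma~\ref{factor} applies to $w$. Hence
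\begin{equation}
E=\int\left[\tfrac12|F|^2+|D\Phi|^2+V+\frac1{\rho^2}\left(\frac{|\nabla\beta|^2}{2g'^2}+\frac{v^2|D\omega|^2}{2g^2}+|M\Phi|^2\right)\right]d^3x. \label{E2}
\end{equation}
Hardy's inequality, $\int_0^\infty f^2\rho^{-3}d\rho\le\int_0^\infty f'^2\rho^{-1}d\rho$ for $f(0)=0$, then yields
\begin{equation}
\int_\Pi\frac{\beta^2+(|\omega|-1)^2}{\rho^3}\,d\rho\,dz\le CE. \label{hardy}
\end{equation}
Both (\ref{E1}) and (\ref{E2}) hold sphere by sphere. The term subtracted in (\ref{E}) is thus the least gauge energy on a sphere allowed by the type. It is attained by $a=0$, $b=u$, $w=(0,0,v)$.

For the existence theorem we use the seven-function ansatz of Refs.~\cite{ZWT,GV2}. In it $\Phi$ and $M$ are real, and $a=-A\sigma^2$ for a real one-form $A$. We call these configurations \emph{real}. Regarding $\Phi$ as a complex number and writing $w=w_3+iw_1$, we have
\[
D\Phi=(d-iA)\Phi,\qquad Dw=(d-2iA)w,\qquad M\Phi=\tfrac12(b\Phi+w\bar\Phi),\qquad |F|=2|dA|/g .
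\]
Real configurations are the fixed points of complex conjugation combined with $\varphi\to-\varphi$. Their Euler-Lagrange equations therefore imply the full equations (\ref{eom}).

\section{Analytical Procedure}
\subsection{A force identity}
\begin{lemma}\label{force}
Consider a solution of type $(m_+,m_-)$ with $m_+>m_-\ge0$ and $E<\infty$. Let $X$ be an axially symmetric Lipschitz vector field on $\mathbb R^3$ with no $\varphi$ component and with $X(0)=0$. Put $\gamma=X_\rho/\rho$ and $\delta=\partial_\rho X_\rho+\partial_zX_z$. Then, with $i,j\in\{\rho,z\}$,
\begin{multline}
\int\Big\{(\gamma-\delta)\big(\tfrac12|F|^2-u^2q[N]\big)+X(u^2)\,q[N]+(\gamma+\delta)\big(|D\Phi|^2+V\big)\\
-\partial_iX_j\Big(\frac{u^2}{\rho^2}\langle D_iN,D_jN\rangle+2\,\mathrm{Re}\,(D_i\Phi)^\dagger D_j\Phi\Big)\Big\}\,d^3x=0. \label{id}
\end{multline}
\end{lemma}
\begin{proof}
The triple $(a,\Phi,N)$ is stationary for (\ref{E1}) under variations with compact support in $\Pi$. If $X$ is smooth and has such support, the left side is the derivative of (\ref{E1}) when this triple is transported by the flow of $X$. It therefore vanishes. By approximation the same holds for Lipschitz $X$ with compact support in $\Pi$.

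In general $|X|\le Cr$ and $|X_\rho|\le C\rho$, so $|X(u)|\le C\sin^2\theta\le Cu$. The integrand is thus bounded by $C\tilde\cE$. Radial cutoffs near $0$ and $\infty$ keep the Lipschitz constant bounded, so by dominated convergence we may assume that $X$ is supported in a spherical shell. There $\tilde\cE$ is bounded. Cutting $X$ off in $\rho<t$ changes the integral by at most $Ct^{-1}\int_{\rho<t}\tilde\cE=O(t)$, where the integral is taken within the shell.
\end{proof}

\subsection{The degree}
For the rest of this section fix $m_+>0>m_-$. Configurations are real and have $E<\infty$. They are either of type $(m_+,m_-)$ or neutral of weight $m_\pm$.

Near the axis the phase is carried by $\omega$, and far from it by $\Phi^2$. We join the two. Let $T(\psi)=\psi/\max(1,|\psi|)$. Let $\chi(\rho)$ be a cutoff equal to $1$ for $\rho\le1$ and to $0$ for $\rho\ge2$. Fix a smooth function $s(z)$ of modulus one, equal to $-1$ for $z\ge1$ and to $1$ for $z\le-1$. In the neutral case take $s=-\mathrm{sgn}\,m$ instead. Define
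\[
\Psi=\chi\,s\,T(\omega)+(1-\chi)\,T(\Phi/\zeta)^2,\qquad \Psi_1=T(2\Psi).
\]
Both fields transform like $w$. We introduce the gauge-invariant quantities
\[
\Omega=d\big[\mathrm{Im}(\bar\Psi_1D\Psi_1)+2A\big],\qquad \kappa=|D\Psi|^2+(1-|\Psi|)^2+|dA|\,(1-|\Psi|).
\]
Expanding gives $\Omega=2\,\mathrm{Im}(\overline{D_\rho\Psi_1}D_z\Psi_1)\,d\rho\wedge dz+2(1-|\Psi_1|^2)dA$, so $|\Omega|\le C_0\kappa$ for an absolute constant $C_0$. Where $|\Psi|>1/2$, the one-form in brackets equals $d\arg\Psi$, and $\Omega=0$. We call a horizontal half-line \emph{good} if $\int\kappa\,d\rho<1/4$ on it.

\begin{lemma}\label{degree}
With $C$ depending only on the couplings and on $m_\pm$, and for $0<t\le1$,
\begin{equation}
\int_\Pi\kappa\,d\rho\,dz\le C(1+E),\qquad \int_{\{\rho<t\}\cup\{\rho>2/t\}}\kappa\,d\rho\,dz\le Ct(1+E). \label{kappa}
\end{equation}
The integral of $\Omega$ between two good half-lines lies in $2\pi\mathbb Z$. The \emph{degree} $p=\frac1{2\pi}\int_\Pi\Omega$ is an integer, and $|p|\le C(1+E)$.
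\end{lemma}
\begin{proof}
For $\rho>2$ we have $\kappa\le C(|F|^2+|D\Phi|^2+V)$, while $d^3x=2\pi\rho\,d\rho\,dz$. For $\rho<1$,
\[
\kappa\le C\rho\left[\frac{|D\omega|^2}{\rho}+\frac{(|\omega|-1)^2}{\rho^3}+\rho|dA|^2\right]+2|s'|^2 .
\]
In the strip $1\le\rho\le2$ we also need to compare the two parts of $\Psi$. The formula for $M\Phi$ gives
\[
|sT(\omega)-T(\Phi/\zeta)^2|\le C\left(\big||\Phi|-\zeta\big|+\big||\omega|-1\big|+|\beta|+|M\Phi|+\frac1{1+z^2}\right).
\]
These bounds, together with (\ref{E2}) and (\ref{hardy}), prove (\ref{kappa}).

On a line or half-line, $\sup f^2\le\int(f^2+f'^2)$. Taking $f=1-|\Psi|$ shows that $|\Psi|>1/2$ on good half-lines. By (\ref{kappa}), the same holds on some vertical lines with $\rho\to\infty$. By (\ref{E2}) and (\ref{hardy}), it holds on some vertical lines with $\rho\to0$. On a rectangle bounded by such lines, $\int\Omega$ is $2\pi$ times the winding number of $\Psi$. Exhausting by rectangles proves the integrality statements, since good half-lines exist with $z\to\pm\infty$. The bound on $p$ follows from $|\Omega|\le C_0\kappa$.
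\end{proof}

Every degree occurs. For $r<1$ take $A=\Phi=0$, $b=u$, $w=v$. For $r>2$ take the gauge transform of (\ref{dirac}) given by
\begin{equation}
\Phi=\zeta e^{i\alpha/2},\qquad A=\tfrac12d\alpha,\qquad b=u,\qquad w=-ue^{i\alpha}. \label{trial}
\end{equation}
Here $\alpha(\theta)$ equals $\pi$ near $\theta=0$ and a multiple of $2\pi$ near $\theta=\pi$. Interpolate with a smooth radial cutoff. The two fields have the same diagonal $M$ on each half-axis, so the result is a configuration of type $(m_+,m_-)$, and $E<\infty$. Each step of $2\pi$ in $\alpha(\pi)$ shifts the winding number of $\Psi$ by one. The same construction with $u=v=m_+$ and $\alpha(\pi)=\pi\pm2\pi$ gives neutral configurations of degrees $1$ and $-1$.

\subsection{Truncation and binding}
\begin{lemma}\label{trunc}
Let $U$ be a solution. For large $R$ there is a configuration $U^R$ of the same type and degree which equals $U$ for $r<R/2$, is gauge equivalent to (\ref{dirac}) for $r>5R/6$, and satisfies $E(U^R)=E(U)+o(R^{-2})$.
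\end{lemma}
\begin{proof}
By (\ref{decay}), for $r>R_0$ we may use the unitary gauge $\Phi=he_1$, where $e_1=(1,0)^T$ and $h>0$. Write
\[
\cA=\cA_0+\cW,\qquad \cA_0=(u+y)P\,d\varphi,\qquad \langle\cW,P\rangle=0 .
\]
The form $\cW$ is determined by $\cD(\Phi/h)$. It is therefore smooth, and $|\cW|\le C|\cD\Phi|$. The function $y=e^2\langle M,P\rangle-u$ is smooth and vanishes on the axis, so $y\,d\varphi$ is smooth too. Let $\cF_0$ and $d_0$ be the curvature and exterior covariant derivative of $\cA_0$. Since $\langle d_0\cW,P\rangle=0$,
\begin{equation}
\cE=\frac{|\nabla(u+y)|^2}{2e^2\rho^2}+\langle\cF_0,-i\cW\wedge\cW\rangle+\tfrac12|d_0\cW-i\cW\wedge\cW|^2+|\nabla h|^2+h^2|\cW e_1|^2+V. \label{far}
\end{equation}
Put $Q=|d_0\cW|^2+|\cW|^2+|\nabla h|^2+(h-\zeta)^2$. It is integrable on $r>R_0$, and both $Q$ and $\cF_0$ tend uniformly to zero.

\emph{Massive fields.} Vary $(\cW,h)$ in the direction $\eta^2(\cW,h-\zeta)$, where $\eta(r)$ is a bounded Lipschitz function supported in $r>R_0$. We have $|\cW e_1|\ge c|\cW|$ and $\lambda>0$. For large $R_0$, the term with $\cF_0$ and the cubic and quartic terms are absorbed by the quadratic terms. This gives $\int\eta^2Q\le C\int|\nabla\eta|^2Q$. Hence $\int_{r>t+1}Q\le C\int_{t<r<t+1}Q$, and $\int_{r>t}Q$ decays exponentially in $t$.

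\emph{Electromagnetic field.} Write $\|f\|^2=\int|\nabla f|^2\rho^{-2}d^3x$, with integrals over $r>R_0$. We have $\|y\|<\infty$. For $f$ vanishing at both poles,
\[
\int_0^\pi \frac{(\partial_\theta f)^2}{\sin\theta}\,d\theta\ge2\int_0^\pi \frac{f^2}{\sin\theta}\,d\theta,
\]
because the positive function $\sin^2\theta$ is an eigenfunction with eigenvalue $2$. Thus $\int f^2r^{-2}\rho^{-2}d^3x\le\frac12\|f\|^2$. Now vary $y$ in the direction $\eta^2y$. The term with $\nabla u$ integrates to zero on each sphere, and (\ref{far}) gives
\[
\|\eta y\|^2\le\int\frac{|\nabla\eta|^2y^2}{\rho^2}+C\int Q\,\frac{|\nabla(\eta^2y)|+\eta^2|y|}{\rho}.
\]
Take $\eta=\min(r,t)$ for $r>2R_0$, with a fixed cutoff near $R_0$. The first term on the right is at most $C+\frac12\|\eta y\|^2$. The second is at most $C\|r^2Q\|_{L^2}\|\eta y\|$, and $r^2Q\in L^2$ by the previous paragraph. So $\|\eta y\|$ is bounded independently of $t$. Letting $t\to\infty$,
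\begin{equation}
\int_{r>2R_0}\frac{r^2|\nabla y|^2+y^2}{\rho^2}\,d^3x<\infty. \label{ydecay}
\end{equation}

Cut off $\cW$ and $h-\zeta$ in $R/2<r<2R/3$, and then $y$ in $2R/3<r<5R/6$. By (\ref{far}), the change in energy is at most
\[
C\int_{r>R/2}\left[Q+\frac{|\nabla y|^2+y^2/r^2}{\rho^2}\right]d^3x,
\]
which is $o(R^{-2})$ by (\ref{ydecay}). Both before and after the cutoff, $h\to\zeta$ in the far region, and $M\to m_\pm P$ in its part with $\rho\le2$. Hence $|\Psi|>1/2$ for $r>R/2$, and the degree is unchanged.
\end{proof}

We next insert a neutral object into the field of a monopole. Suppose that $U$ has the form (\ref{dirac}) near a closed ball $K$ centred on the half-axis $\pm z>0$. Put $m=m_\pm$, and suppose that $u/m>0$ on $K$. Let $Y$ be neutral of weight $m$, translated to the centre of $K$, and equal to the vacuum near and outside $\partial K$. Inside $K$, replace $U$ by
\[
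A=A_Y,\qquad \Phi=\Phi_Y,\qquad M=\frac um\,M_Y .
\]
The new field matches $U$ near $\partial K$. It is smooth on the axis because $(u/m-1)\,d\varphi$ is smooth on $K$. Apply Lemma~\ref{factor} with $N=M_Y/m$, whose norm is $1/e$ on the axis and on $\partial K$. The increase in energy is exactly
\begin{equation}
\Delta E=E(Y)-\int_K\Big(1-\frac{u^2}{m^2}\Big)\,q[M_Y]\,d^3x. \label{insert}
\end{equation}
Because $m_+$ and $m_-$ have opposite signs, on \emph{either} half-axis we have
\begin{equation}
1-\frac{u^2}{m^2}\ge1-\frac um=\frac{k}{2|m|}(1-|\cos\theta|)\ge\frac{k}{4|m|}\sin^2\theta\quad\text{on }K. \label{attract}
\end{equation}
If $K$ is far from the origin, the new $\Psi$ on $K$ is uniformly close to that of $Y$. The two have the same boundary winding number, so the degrees add.

\begin{lemma}\label{bind}
Let $U$ be a solution of type $(m_+,m_-)$. Let $Y_1,\dots,Y_L$, $L\ge1$, be neutral solutions of weight $m_+$ or $m_-$, each of nonzero degree. Then some configuration of type $(m_+,m_-)$ and degree $p(U)+\sum_jp(Y_j)$ has $E<E(U)+\sum_jE(Y_j)$.
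\end{lemma}
\begin{proof}
First, $q[M_{Y_j}]$ is not identically zero. Otherwise $Dw=0$ with $w\neq0$, so there is a gauge with $A=0$ and $w=-b=-m$. Then $M\Phi=0$ makes the complex number $\Phi$ real. So $\Psi$ is real and the degree vanishes.

Insert $Y_j^R$ into $U^R$ in the ball of radius $R$ centred at $z=\pm j\Lambda R$, with the sign chosen according to its weight. The constant $\Lambda$ is fixed so large that the balls are disjoint, lie in $r>R$, and have $u/m>0$. On them $\sin^2\theta\ge c\rho^2/R^2$. By (\ref{attract}), the integral in (\ref{insert}) is at least
\[
cR^{-2}\int_{r<R/2}\rho^2q[M_{Y_j}]\,d^3x\ \ge\ c'R^{-2}
\]
for large $R$. The truncations cost only $o(R^{-2})$.
\end{proof}

\section{Results and Discussion}
\subsection{The line charge has infinite energy}
\begin{proposition}\label{line}
Let a field (\ref{ansatz}) be $C^1$ off the axis. Suppose that $b$ and $|w|$ have limits as $\rho\to0$ at two heights $z_1\ne z_2$, and let $\Delta b$ and $\Delta|w|$ be the differences of these limits. Then
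\[
\liminf_{t\to0}\frac1{\log(1/t)}\int_{\rho>t}\cE\,d^3x\ \ge\ \frac{\pi}{|z_1-z_2|}\left[\frac{(\Delta b)^2}{g'^2}+\frac{(\Delta|w|)^2}{g^2}\right].
\]
\end{proposition}
\begin{proof}
By (\ref{dens}), $\cE\,d^3x\ge\pi\rho^{-1}[(\partial_zb)^2/g'^2+(\partial_z|w|)^2/g^2]\,d\rho\,dz$. Apply the Cauchy-Schwarz inequality between $z_1$ and $z_2$ at fixed $\rho$, and integrate over $\rho$.
\end{proof}

This is an elementary case of the known principle that square-integrable curvature forces constant holonomy along a singular set of codimension two \cite{SS}. In terms of the profile functions of Refs.~\cite{TNW1,ZWT},
\[
b=n+\mathcal B_s,\qquad |w|^2=(P_1-n\sin\theta)^2+(P_2-n\cos\theta)^2 .
\]
For $n=1$, their boundary conditions give $b=|w|=1$ on the positive axis. On the negative axis they give $b\to0$ and $|w|\to0$ as $z\to-\infty$. Every field with these boundary values therefore has infinite energy, whether or not it solves the equations. The SU(2) term alone diverges, so the conclusion also covers $\theta_W=90^\circ$, and it does not involve $\lambda$. A fixed numerical grid cuts off the logarithm and returns a finite number.

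\subsection{The half-monopole has no bound state}
Contracting the line charge to a point gives the type $(1,0)$. The next theorem covers this type among others. It uses the general ansatz (\ref{ansatz}) and assumes neither reality nor stability.

\begin{theorem}\label{rigid}
Let $m_+\ne m_-$ and $m_+m_-\ge0$. Every solution of type $(m_+,m_-)$ with $E<\infty$ is gauge equivalent to the Dirac monopole (\ref{dirac}).
\end{theorem}
\begin{proof}
Using the reflections $z\to-z$ and $\varphi\to-\varphi$, assume $m_+>m_-\ge0$. We want to take $X=\partial_z$ in (\ref{id}), because
\begin{equation}
\partial_z(u^2)=\frac{ku\sin^2\theta}{r}>0\quad\text{on }\Pi. \label{sign}
\end{equation}
Steps 1--4 control the contribution of the singular point. Split $\tilde\cE$ into the four terms
\[
\varepsilon_F=\tfrac12|F|^2,\qquad \varepsilon_r=\frac{u^2|D_rN|^2}{2\rho^2},\qquad \varepsilon_\theta=\frac{u^2|D_\theta N|^2}{2\rho^2r^2},\qquad \varepsilon_H=|\cD\Phi|^2+V .
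\]
Integrals below are with respect to $d^3x$.

\emph{Step 1: the Higgs field.} The function $(|\Phi|-\zeta)_+$ lies in $H^1(\mathbb R^3)$ and is subharmonic off the origin, by Kato's inequality. A point has zero capacity, so testing against the function itself shows that it vanishes. Thus $|\Phi|\le\zeta$. We also have
\begin{equation}
\tfrac12\Delta|\Phi|^2=|\cD\Phi|^2+\lambda(|\Phi|^2-\zeta^2)|\Phi|^2 . \label{mod}
\end{equation}
Multiply by $\xi(r)/r$, where $\xi$ is a cutoff supported in $[t,2]$ and equal to one on $[2t,1]$. The integral of $|\Delta(\xi/r)|=|\xi''|/r$ is bounded independently of $t$. Letting $t\to0$, we obtain $\int\varepsilon_H/r<\infty$.

\emph{Step 2: radial deformation.} Take $X=\min(r/t,1)\,\partial_r$ in (\ref{id}). Since $X(u)=0$ and $|\nabla X|\le C/r$, this gives, for every $t>0$,
\begin{equation}
\frac1t\int_{r<t}(\varepsilon_F+\varepsilon_r+\varepsilon_\theta)+2\int_{r>t}\frac{\varepsilon_\theta}{r}\le C\int\frac{\varepsilon_H}{r}. \label{radial}
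\end{equation}
In particular $\int\varepsilon_\theta/r<\infty$. As $t\to0$ we therefore have
\begin{equation}
\int_{r<t}\tilde\cE=O(t),\qquad \int_{r<t}\big(\varepsilon_\theta+\sqrt{\varepsilon_r\varepsilon_\theta}+\varepsilon_H\big)=o(t). \label{small}
\end{equation}

\emph{Step 3: angular deformation.} Take $X=\eta(r/t)\,\tau(\theta)\sin\theta\,\partial_\theta$. Here $\eta\ge0$ has compact support in $(0,\infty)$ and equals one on $[1,2]$, and $\tau=1+2m_+/k-\cos\theta$. Then
\[
\delta-\gamma=\eta\sin^2\theta,\qquad X(u^2)=-\eta\tau ku\sin^2\theta,
\]
and $\partial_iX_j$ has no $rr$ component. Equations (\ref{id}) and (\ref{small}) give
\[
\int\eta\sin^2\theta\left[\varepsilon_F+\Big(\frac{k\tau}{u}-1\Big)\varepsilon_r\right]=o(t).
\]
Since $k\tau/u\ge2$, it follows that
\begin{equation}
\int_{t<r<2t}\sin^2\theta\,(\varepsilon_F+\varepsilon_r)=o(t). \label{angular}
\end{equation}

\emph{Step 4: the positive axis.} The field $\bH_0=\nabla u\times\nabla\varphi$ has zero divergence and curl, and $|\bH_0|=k/(2r^2)$. Put $\tilde\bH=\bH-N\bH_0$, so that $\frac12|\tilde\bH|^2=\varepsilon_F+\varepsilon_r+\varepsilon_\theta$. By (\ref{eom}),
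\[
\cD\cdot\tilde\bH=-\cD N\cdot\bH_0,\qquad \cD\times\tilde\bH=\mathbf J-\cD N\times\bH_0 .
\]
We have $\cD_\varphi N=-i[M,N]=0$, and $u\ge c$ for $\theta<3\pi/4$. In that region both right sides are thus bounded by $C(|\tilde\bH|/r+\sqrt{\varepsilon_H})$.

Let $\bK=\xi(x/t)\tilde\bH$. The cutoff $\xi$ is supported in $\{1/2<r<3,\ \theta<3\pi/4\}$ and equals one on $\{1\le r\le2,\ \theta\le\pi/2\}$. Then $\|\bK\|_2^2\le Ct$ by (\ref{small}). On the support of $\bK$ we have $\|\bH\|_2^2\le C/t$ by (\ref{E}). Integration by parts and the Kato and Gagliardo-Nirenberg inequalities give
\[
\|\cD\bK\|_2^2\le\|\cD\cdot\bK\|_2^2+\|\cD\times\bK\|_2^2+C\|\bH\|_2\|\bK\|_4^2\le Ct^{-1}+Ct^{-1/4}\|\cD\bK\|_2^{3/2}.
\]
Hence $\|\bK\|_6^2\le C\|\cD\bK\|_2^2\le C/t$. By H\"older's inequality, $\int_{\theta<\theta_0}|\bK|^2\le Ct\,\theta_0^{4/3}$. We combine this with (\ref{angular}) and let $\theta_0\to0$ after $t\to0$. The result is
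\begin{equation}
\int_{t<r<2t,\ \theta<\pi/2}(\varepsilon_F+\varepsilon_r)=o(t). \label{north}
\end{equation}

\emph{Step 5: translation.} Take $X=\xi(r)\partial_z$, where $\xi$ vanishes for $r\le t$, equals one for $r\ge2t$, and is linear in between. By (\ref{id}) and (\ref{small}),
\[
\int\xi\,\partial_z(u^2)\,q[N]=\frac1t\int_{t<r<2t}\cos\theta\,(\varepsilon_F+\varepsilon_r)+o(1).
\]
The southern hemisphere contributes a nonpositive amount to the right side. The northern contribution tends to zero by (\ref{north}). With (\ref{sign}), we conclude that $q[N]=0$. Thus $DN=0$ and $N\Phi=0$.

Finally, $X=\rho\,\partial_\rho$ reduces (\ref{id}) to $\int(|D_z\Phi|^2+V)=0$. So $|\Phi|=\zeta$, and (\ref{mod}) gives $\cD\Phi=0$. Then (\ref{radial}) gives $F=0$. In a gauge with $a=0$, both $\Phi$ and $N$ are constant. The eigenvalues of $N$ are $0$ and $1$, as they are on the positive axis. Since $N\Phi=0$, the solution is (\ref{dirac}).
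\end{proof}

Physically, $-\partial_z(u^2)\,q[N]$ is the density of the axial force that the point charge exerts on the surrounding fields. When $u$ does not change sign, this force points the same way everywhere and cannot be balanced.

\subsection{Towers of bound states}
We call a solution \emph{non-Abelian} if $\Phi$ does not lie in a covariantly constant complex line, so that the $W$ field is not identically zero.

\begin{theorem}\label{tower}
Let $m_+m_-<0$. For $p\in\mathbb Z$, let $E_p$ be the infimum of $E$ over real configurations of type $(m_+,m_-)$ and degree $p$.
\begin{enumerate}
\item[(i)] Each $E_p$ is attained by a non-Abelian solution of (\ref{eom}), smooth on $\mathbb R^3\setminus\{0\}$.
\item[(ii)] We have $c|p|-1\le E_p\le C(1+|p|)$, with $c,C$ independent of $p$. In particular, infinitely many of these solutions are gauge inequivalent.
\item[(iii)] The solutions are strictly bound. If $Y$ is a real neutral solution of finite energy, weight $m_\pm$ and degree $p'\ne0$, then $E_{p+p'}<E_p+E(Y)$.
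\end{enumerate}
\end{theorem}
\begin{proof}
Assume $m_+>0>m_-$. By (\ref{E2}) and (\ref{trial}), $0\le E_p<\infty$. Let $U_\nu$ be a minimizing sequence.

\emph{Step 1: locating the degree.} Fix $0<\epsilon<\min(1/4,\pi/C_0)$. Divide $\Pi$ into horizontal strips of unit height with integer edges. Call a strip \emph{occupied} if $\int\kappa\ge\epsilon$ over it, and always count $0<z<1$ as occupied. By (\ref{kappa}), the number of occupied strips is bounded in $\nu$. Along a subsequence they form clusters of bounded height around integers $z_\nu^0=0,z_\nu^1,\dots,z_\nu^L$, whose mutual distances tend to infinity.

Each unoccupied strip contains a good half-line. Between such lines in two adjacent unoccupied strips, $|\int\Omega|\le2C_0\epsilon<2\pi$, so this integral vanishes by Lemma~\ref{degree}. Hence $p=p_0+\dots+p_L$, where $2\pi p_j$ is the integral of $\Omega$ between good half-lines enclosing only the $j$th cluster. The integers $p_j$ are bounded, so we may assume that they do not depend on $\nu$.

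\emph{Step 2: the limits are solutions.} Translate $U_\nu$ by $-z_\nu^j$. The curvature $dA$ is bounded in $L^2_{\rm loc}(\Pi)$, so there are gauges in which $A$ is bounded in $H^1_{\rm loc}(\Pi)$. By (\ref{E2}) and (\ref{hardy}), so are $\Phi$, $b$ and $w$. Along a subsequence the fields converge weakly in $H^1_{\rm loc}$, and strongly in every local Lebesgue space of finite exponent. Call the limit $U$ for $j=0$, and $Y_j$ for $j\ge1$.

A smooth perturbation with compact support in $\Pi$ preserves the type and the degree. The energy density is a sum of squares of expressions whose leading terms are linear in the derivatives. The change of energy under a fixed perturbation therefore passes to the limit. Since $U_\nu$ is minimizing, no such perturbation lowers the energy of a limit. Each limit thus solves (\ref{eom}) off the axis.

Take a point of the axis, excluding the origin when $j=0$. The ordinary energy of the translated sequence is bounded near this point. By (R1), on a small ball the sequence has a weak $H^1$ limit in Coulomb gauge. The gauge transformations are locally bounded in $H^2$ off the axis, so the two limits are gauge equivalent there. A line has zero $H^1$ capacity in $\mathbb R^3$. The Coulomb limit is therefore a weak solution on the whole ball, and it is smooth by (R2).

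The bound (\ref{hardy}) passes to the limit and fixes $b$ and $|w|$ on the axis. Hence $U$ has type $(m_+,m_-)$, and $Y_j$ is neutral of weight $m_\pm$ according as $z^j_\nu\to\pm\infty$. The density in (\ref{E2}) is nonnegative, so lower semicontinuity on disjoint regions gives
\begin{equation}
E(U)+\sum_{j=1}^LE(Y_j)\le E_p. \label{lsc}
\end{equation}

\emph{Step 3: the limits keep their degrees.} For a large integer $R$, let $\eta_R(z)$ be a cutoff equal to one on $[-R,R]$ and supported in $[-R-1,R+1]$. For large $\nu$, both of its transition strips are unoccupied in the translated configuration. Hence
\[
\Big|\int\eta_R\,\Omega_\nu-2\pi p_j\Big|\le2C_0\epsilon<2\pi .
\]
The form $\Omega_\nu$ is the exterior derivative of a weakly convergent one-form, so it converges as a distribution on $\Pi$. The second bound in (\ref{kappa}) controls small and large $\rho$ uniformly. We may therefore let $\nu\to\infty$ and then $R\to\infty$. Since degrees are integers, $p(U)=p_0$ and $p(Y_j)=p_j$.

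\emph{Step 4: no degree escapes.} Suppose that $p_j\ne0$ for some $j\ge1$. Apply Lemma~\ref{bind} to $U$ and to all the $Y_j$ of nonzero degree. By (\ref{lsc}), it gives a configuration of degree $p$ with $E<E_p$, which is impossible. Hence $p(U)=p$ and $E(U)=E_p$.

Suppose that $\Phi$ lay in a covariantly constant line. That line bundle would be trivial, because $\Phi\neq0$ on large spheres. The SU(2) field would then be Abelian, with flux of magnitude $2\pi|k|/g$ through every sphere. This gives $\oint\cE\,dS\ge\pi k^2/(2e^2r^2)$, and so $E=\infty$ because $|l|<|k|$. This proves (i).

Part (iii) is now Lemma~\ref{bind} with $L=1$. The lower bound in (ii) is Lemma~\ref{degree}. For the upper bound, start from the configuration (\ref{trial}) of degree zero. Insert $|p|$ copies of a fixed neutral configuration of degree $\pm1$ far along the positive axis. By (\ref{insert}) and (\ref{attract}), each adds at most a fixed energy.
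\end{proof}

For a given $k\neq0$ there are exactly $|k|-1$ types with $m_+m_-<0$. This is also the dimension of the multiplet of angular momentum $|k|/2-1$ in which the Dirac monopole is unstable \cite{GV1}. For $|k|=1$ there is no such type, so Theorem~\ref{rigid} applies to every choice of winding numbers.

For the types $(n,-n)$ we have $l=0$. All the solutions of Theorem~\ref{tower} then have finite SU(2) and Higgs energy. For $n=1$ they form an infinite family with the Cho-Maison charge. The types $(n+1,-n)$ give half-integer multiples of that charge, with no string singularity. The first is $(2,-1)$, of total charge $\frac32\cdot\frac{4\pi}{e}$. Since $l=1$, its singular SU(2) energy is exactly that of a half-monopole. In this sense it is a bound system of one monopole and one half-monopole, with charges of the same sign.

\section{Conclusion}
For all positive couplings, an axially symmetric magnetic point charge in the Weinberg-Salam model supports a static non-Abelian solution of finite renormalized energy exactly when its two winding numbers have opposite signs. It then supports infinitely many. The configuration of total charge $2\pi/e$ studied in Ref.~\cite{ZWT} lies on the other side of this criterion. With a line charge its energy diverges, and with a point charge it can only be the Dirac monopole. Bound systems of half-integer charge begin at $3/2$ of the Cho-Maison charge.

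The minimizing property proved here holds within the real axially symmetric class, and we make no claim of stability under general perturbations. We have not determined the shape of the solutions or the zeros of their Higgs field. Whether a half-monopole has bound states without axial symmetry, or with electric charge, is not decided by these results.

\end{document}
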